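\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tm}{\mathsf t}
\newcommand{\rf}{\mathsf r}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Semiclassical dynamical localization for all times
in a chaotic billiard channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the full van Vleck sum over classical paths stays localized
forever in a system whose classical motion is chaotic and diffusive. The
system is a disordered billiard channel of constant negative curvature.
Localization is exponential, and holds for every $\hbar$, in every energy
window, and for arbitrarily weak disorder. No iteration of short-time
propagators, pairing of orbits, or random matrix assumption is used. The
semiclassical and quantum saturation widths agree up to a relative error
exponentially small in $1/\hbar$. The main step is a proof that the quantum
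channel is localized at all energies.
\end{abstract}

\maketitle

Quantum mechanics can bring chaotic diffusion to a halt. This effect,
dynamical localization, was found in the kicked rotor \cite{ccif}, related to
Anderson localization \cite{fgp}, and seen with cold atoms \cite{moore}. On the
quantum side there are now theorems, for weak kicks \cite{bourgain} and, at all
couplings, for a nearest-neighbor model of the rotor \cite{shiwen}.

Much less is known about whether the effect is already present in the van
Vleck sum, which contains interference but neither diffraction nor tunneling.
The number of terms grows exponentially with time, and the sum is neither
unitary nor multiplicative. A small error per unit time could accumulate
without limit, so quantum localization does not by itself decide the question.

Kaplan \cite{kaplan} answered it positively, and numerically, for a kicked map,
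by iterating semiclassical propagators of up to ten steps. That evidence covers
a few values of $\hbar$. It relies on the convergence of the iteration, which
was argued by power counting and tested numerically. Schanz and Smilansky
\cite{schanz} summed orbits on a disordered graph, where the classical motion
is a Markov process and not a Hamiltonian flow. Brouwer and Altland
\cite{brouwer} obtained localization in arrays of chaotic cavities from
piecewise paired trajectories; as they point out, the neglect of all other
contributions is unproved. Rigorous propagation results concern far shorter
times. In constant negative curvature, for example, Schubert \cite{schubert}
controls WKB states up to $t\sim\hbar^{-1/2}$. We know of no proof of
semiclassical localization in a chaotic Hamiltonian system.

Here we give one, for a billiard channel in the hyperbolic plane. Selberg's
principle \cite{selberg,balazs} shows that the path sum in such a billiard,
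though not equal to the quantum propagator, is a function of the Hamiltonian.
Most of the work is then to prove quantum localization at arbitrarily high
energy. This is known on lattice strips \cite{gm,kls}, but it is a recognized
difficulty on continuum strips, which have infinitely many transverse modes
\cite{boumaza}. The results we know for waveguides with random walls concern
the bottom of the spectrum \cite{kleespies,alhajjar}.

We start with the propagator. Let $\Omega$ be a convex right-angled polygon,
possibly with infinitely many sides, in the plane of curvature $-1$. Its mirror
images tile the plane \cite{vinberg}, so billiard paths unfold into geodesics
and the corners do not diffract. Let $H=-\Delta$ with Dirichlet walls. For unit
mass, $U_t=e^{-i\hbar tH/2}$. We write the spectral parameter as
$E=\frac14+k^2$, so that $\hbar k$ is the speed. A \emph{solution} will always
mean a function, locally in $H^1$, that obeys $-\Delta u=Eu$ and vanishes on
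the walls.

A path of length $r$ has action $r^2/2t$, van Vleck determinant
$r/(t^2\sinh r)$, and no conjugate points. The semiclassical propagator is
therefore
\begin{equation}
\label{vv}
A_t(z,z')=\frac1{2\pi i\hbar t}\sum_{\gamma:\,z'\to z}(-1)^{n_\gamma}
\sqrt{\frac{r_\gamma}{\sinh r_\gamma}}\;e^{ir_\gamma^2/2\hbar t}\,
\chi\Big(\frac{r_\gamma}{Vt}\Big),
\end{equation}
where $n_\gamma$ counts bounces. The smooth function $\chi$ equals one on
$[0,1]$ and zero beyond $2$. It discards very fast paths, so that the sum is
finite and $A_t$ is bounded. All our estimates are uniform as $V\to\infty$.

Extend a solution $u$ to the plane by odd reflection. Its mean over a circle of
radius $r$ is $P_{-1/2+ik}(\cosh r)$ times its value at the center. Unfolding
Eq.~\ref{vv} thus gives $A_tu=h_t(k)u$, where, with $T=\hbar t$,
\begin{equation}
\label{mult}
h_t(k)=\frac1{iT}\int_0^\infty\sqrt{r\sinh r}\;P_{-1/2+ik}(\cosh r)\,
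e^{ir^2/2T}\chi\Big(\frac r{Vt}\Big)\,dr .
\end{equation}
Fix any window $0<k_1\le k\le k_2$, and take $V\ge2\hbar k_2$. Uniformly in the
window, the Legendre function satisfies
\[
\sqrt{\sinh r}\;P_{-1/2+ik}(\cosh r)=
\frac{\Gamma(-ik)\,e^{-ikr}}{\sqrt{2\pi}\,\Gamma(\frac12-ik)}
+{\rm c.c.}+O(e^{-2r}).
\]
The remainder contributes $O(1/T)$ to $h_t$. With $r=T\kappa$, the main terms
are multiples of
$T^{1/2}\int_0^\infty\kappa^{1/2}e^{iT(\kappa^2/2\mp k\kappa)}
\chi(\hbar\kappa/V)\,d\kappa$. The only stationary point is $\kappa=k$, for the
upper sign. The correction to stationary phase there, and the endpoint
$\kappa=0$, each contribute $O(T^{-3/2})$ to the integral. Repeated integration
by parts bounds the rest by $O(T^{-2})$, uniformly in $V$, and shows that the
limit $V\to\infty$ exists. For $T\ge1$ we obtain
\begin{equation}
\label{asym}
h_t(k)=b(k)\,e^{-ik^2T/2}+O(1/T),\qquad
b(k)=e^{-i\pi/4}\sqrt k\,\frac{\Gamma(-ik)}{\Gamma(\frac12-ik)},\qquad
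|b(k)|^2=\coth\pi k .
\end{equation}
The full sum carries the factor $b$ only once, however long the time. An
$M$-fold iteration of intermediate-time propagators would carry $b^M$.

We now specify the billiard. Use coordinates with metric
$dy^2+\cosh^2y\,dx^2$. Given numbers $0<a_j<1$, $j\in\mathbb Z$, let $x_0=0$ and
\begin{equation}
\label{model}
x_{j+1}-x_j={\rm arccosh}\frac1{a_ja_{j+1}},\qquad
\Omega=\Big\{0<\tanh y<\min_j\,a_j\cosh(x-x_j)\Big\}.
\end{equation}
The floor is the geodesic $y=0$. The ceiling is a zigzag of geodesic sides, and
the first relation says that sides $j$ and $j+1$ are perpendicular. At $x=x_j$
there is a \emph{neck} of width $w_j={\rm artanh}\,a_j$, perpendicular to the
floor and to side $j$. Necks $j$ and $j+1$ bound a right-angled pentagon, the
\emph{cell} $P_j$. We write $1_j$ for its indicator function and $\|u\|_j$ for
the $L^2$ norm on it.

We take the $a_j$ independent, with a common bounded probability density whose
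support $J$ is a compact subset of $(0,1)$. The set $J$ may be arbitrarily
small. The billiard does not depend on $\hbar$, so for small $\hbar$ every neck
is many wavelengths wide. Every orbit of speed $v$ has Lyapunov exponent $v$.
Below, $c$ and $C$ are positive constants that may depend on the density and on
the energy window, and $\EE$ is the disorder average.

Our results are as follows. For every sequence $a_j\in J$, every starting
point, and a uniformly distributed initial direction, the classical motion is
diffusive:
\begin{equation}
\label{classical}
c\,vt\le\big\langle(x(t)-x(0))^2\big\rangle_{\rm cl}\le C\,vt
\qquad(vt\ge C).
\end{equation}
On the other hand, for every $\hbar>0$, every window $[k_1,k_2]$, and every
energy filter $f$ supported in that window with $|f|\le1$,
\begin{equation}
\label{main}
\EE\,\sup_{t\ge1/\hbar}\big\|1_n\,A_t\,f(H)\,1_0\big\|\le Ce^{-c|n|}.
\end{equation}
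With probability one, every nonzero wave packet $\psi=f(H)\phi$, with
$\phi\in L^2$ of bounded support, satisfies
\begin{equation}
\label{spread}
\sup_{t\ge t_0}\langle x^2\rangle_{\rm sc}<\infty,\qquad
\langle x^2\rangle_{\rm sc}=\frac{\|xA_t\psi\|^2}{\|A_t\psi\|^2},
\end{equation}
where $t_0$ depends only on $\hbar$ and the window. The same holds for all
higher moments. Finally, if a bar denotes the infinite-time average and
$\langle x^2\rangle_{\rm qm}$ is computed with $U_t$, then
\begin{equation}
\label{ratio}
\tanh\pi k_1\le
\overline{\langle x^2\rangle}_{\rm sc}\Big/\,
\overline{\langle x^2\rangle}_{\rm qm}\le\coth\pi k_1 .
\end{equation}

Both the classical and the quantum analysis use the conformal map $\xi+i\eta$
of $\Omega$ onto the strip $0<\eta<\pi$, with $\xi\to\pm\infty$ as
$x\to\pm\infty$. Rescaling $x$ and $y$ gives a second map onto this strip,
which takes $P_j$ to $[j,j+1]\times(0,\pi)$ and is uniformly bi-Lipschitz. The
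two maps differ by a uniformly quasiconformal map of the strip. This extends by
reflection to a map of the plane commuting with translation by $2\pi i$.
Quasiconformal maps of the plane and their inverses are quasisymmetric, and
their Jacobians obey a reverse H\"older inequality, with constants depending
only on the dilatation \cite{aim}. Because the period $2\pi i$ is preserved,
quasisymmetry sends points at unit distance to points at distance comparable to
one. Hence
\begin{equation}
\label{xi}
c(j-i)-C\le\xi(z')-\xi(z)\le C(j-i+1)\qquad(z\in P_i,\ z'\in P_j,\ j\ge i).
\end{equation}
The reverse H\"older inequality then bounds the hyperbolic area density
$\rho(\xi,\eta)$ in $L^p$ of every unit box, for some $1<p\le2$.

Classical diffusion follows quickly. The even extension of $\xi$ is harmonic on
the whole hyperbolic plane, so Eq.~\ref{xi} gives $|\nabla\xi|\le C$. At a
distance at least $d$ from the corners, quasisymmetry and Koebe's distortion
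theorem (after reflection in a wall, if needed) give $|\nabla\xi|\ge c(d)$. The
corners of the tiling are uniformly separated, so for small $d$ this lower
bound holds on at least half of any circle of radius $r\ge1$. Let $W(r)$ and
$Z(r)$ be the means of $(\xi-\xi(z))^2$ and of $|\nabla\xi|^2$ over the circle
of radius $r$ about $z$. The divergence theorem gives
\[
W'(r)\sinh r=2\int_0^rZ(r')\sinh r'\,dr',
\]
so $c\le W'(r)\le C$ for $r\ge2$. By unfolding, $W(vt)$ is the mean square
change of $\xi$ along billiard orbits from $z$. With Eq.~\ref{xi}, this proves
Eq.~\ref{classical}.

We turn to the quantum problem, for $0\le E\le E_0$ with $E_0\ge1$ arbitrary.
The argument has six steps. Its guiding idea is that scattering matrices are
analytic in the $a_j$. Degenerate shapes, which never occur in the ensemble,
can therefore be used to exclude identities among the shapes that do.

The first step limits how fast a solution can grow. We use a complex shift of
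the wave number, as in Thomas's argument \cite{thomas}. On
$e^{i\omega\xi}\sin m\eta$, the operator
$D=-e^{-\tau\xi}(\partial_\xi^2+\partial_\eta^2)e^{\tau\xi}$ is multiplication
by $(m-\tau-i\omega)(m+\tau+i\omega)$. Take $\tau\in\mathbb N+\frac12$, and put
$\mu=|m-\tau-i\omega|\ge\frac12$ and $\beta=1-1/p$. The modulus of the second
factor exceeds both $\tau$ and $\mu$, so $|D|\ge\tau^{2\beta}\mu^{2-2\beta}$.

Splitting the sines into exponentials, we see that $|D|^{-1/2}q$ is a sum of
two terms. Each is $e^{\pm i(\tau-1/2)\eta}$ times a function whose
$H^{1-\beta}$ norm is at most $C\tau^{-\beta}\|q\|$. On each unit box, apply
the Sobolev embedding $H^{1-\beta}\subset L^{2/\beta}$ and H\"older's
inequality, and then sum over boxes. This gives
$\|\rho^{1/2}|D|^{-1/2}\|\le C\tau^{-\beta}$. We may therefore fix $\tau$ so
large that $B=\rho^{1/2}D^{-1}\rho^{1/2}$ has norm at most $1/(1+E_0)$.

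The equation $(-\Delta-E)\tilde u=q$ takes the form
$(1-EB)\rho^{1/2}e^{-\tau\xi}\tilde u=B\rho^{1/2}e^{-\tau\xi}q$. Hence, in
$L^2(\Omega)$,
\begin{equation}
\label{weight}
\|e^{-\tau\xi}\tilde u\|\le\|e^{-\tau\xi}q\|
\end{equation}
whenever $\tilde u\in H_0^1$ has bounded support. Conversely, for any $q\in L^2$
of bounded support, the Neumann series provides a $\tilde u$ that vanishes on
the walls and obeys Eq.~\ref{weight}. Now let $u$ be a solution on the cells
$i,\dots,j$, with $j\ge i+2$, and cut it off inside the two end cells.
Eqs.~\ref{xi} and \ref{weight}, with the local estimate of $\nabla u$ in terms
of $u$, give
\begin{equation}
\label{growth}
\|u\|_{i+1}\le C\|u\|_i+Ce^{-c(j-i)}\|u\|_j .
\end{equation}
The same holds with left and right exchanged.

The second step shows that the scattering matrices form a precompact set. A
\emph{segment} is a finite union of consecutive cells. On an end neck of width
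$w$, we identify functions with sequences by expanding in the orthonormal sine
modes. Let $\Lambda$ multiply mode $m$ by $\lambda_m=m\pi/w$. With $\partial_n$
the outward derivative, define
\begin{equation}
\label{amp}
\alpha^{\rm in}=\Lambda^{1/2}u+i\Lambda^{-1/2}\partial_nu,\qquad
\alpha^{\rm out}=\Lambda^{1/2}u-i\Lambda^{-1/2}\partial_nu .
\end{equation}
Taking both ends together, these are vectors in $\ell^2\oplus\ell^2$. Flux
conservation gives them equal norms.

Prescribing $\alpha=\alpha^{\rm in}$ is a variational problem, coercive up to a
compact term. If $\alpha=0$, the Cauchy data vanish, and $u=0$ by unique
continuation. The problem is thus uniquely solvable at every real $E$, and
defines
\[
\alpha^{\rm out}=S\alpha,\qquad
S=\begin{pmatrix}\rf&\tm'\\ \tm&\rf'\end{pmatrix}.
\]
Complex conjugation exchanges the two amplitudes, so $S$ is unitary and
$\tm'=\tm^{\rm T}$. Rescaling $x$ and $y$ on either side of each corner moves
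the problem to a fixed domain, with coefficients analytic in the parameters.
Hence $S$ is real analytic in $E$ and in all $a_j\in(0,1)$. When segments are
joined, the outgoing amplitude of one is the incoming amplitude of the next. We
denote this composition by $\star$.

Near a neck the billiard is a rectangle $0<y'<w$, $0<r<r_0(w)$, with metric
$dr^2+\cosh^2r\,dy'^2$. In the variable $\zeta=\int_0^r dr/\cosh r$, the modes
obey
\begin{equation}
\label{ode}
u_m''=(\lambda_m^2-E\cosh^2r)\,u_m .
\end{equation}
Multiply by $e^{-\lambda_m\zeta}$ and by a cutoff equal to one near $\zeta=0$,
and integrate by parts. This gives
$|u_m'(0)+\lambda_mu_m(0)|\le C\|u_m\|_{L^2}$. By Eq.~\ref{amp}, component $m$
of $(S+i)\alpha$ is $(1+i)\lambda_m^{-1/2}[u_m'(0)+\lambda_mu_m(0)]$.

Suppose now that a family of segments, with end parameters in $J$, satisfies
\begin{equation}
\label{endbound}
\|u\|_{\rm end\ cells}\le C\|\alpha\|.
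\end{equation}
Then the rows $m>m_0$ of $S+i$ form an operator of norm $O(m_0^{-1/2})$. So do
the columns, because $S$ is normal. Thus $S+i$ is compact, and the family of
matrices $S$ is precompact in operator norm.

Eq.~\ref{endbound} holds uniformly for $E\le E_0$ and for all segments with
$a_j\in J$, whatever their length. Otherwise there would be solutions of norm
one on the end cells, with $\alpha\to0$. Eq.~\ref{growth} bounds them on the
adjacent cells, and Green's formula then bounds them in $H^1$ of the end cells.
By Rellich's theorem, a subsequence converges on one end cell to a nonzero
solution with zero Cauchy data, which is impossible.

We also need two degenerate families, each with a fixed number of cells. In the
first, one interior $a_j$ tends to zero, which pinches neck $j$. In the second,
two interior parameters $a_{j\pm1}$ tend to one, so that sides $j\pm1$ shrink
and recede to the ends of long thin horns. In both families the whole segment
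satisfies
\begin{equation}
\label{degen}
\|u\|_{H^1}\le C\|\alpha\|.
\end{equation}
Indeed, Green's formula gives $\|\nabla u\|^2\le E\|u\|^2+C\|\alpha\|^2$.
Suppose that $\|u\|=1$ and $\alpha\to0$. By Poincar\'e's inequality, the
channels narrower than $\epsilon$ carry a mass $O(\epsilon^2)$. The rest of the
segment converges to one or two bounded regions, each attached to an end neck.
Rellich's theorem gives the same contradiction as before. This argument also
proves Eq.~\ref{degen} for segments of fixed length with $a_j\in J$.

The third step shows that no surroundings can keep a segment resonant for all
shapes. Fix $E$, a number of cells (at least four), and the two end parameters.
Let $g$ denote the interior parameters. Let $R$ be any contraction on
$\ell^2\oplus\ell^2$ with $R+i$ compact; it represents reflection from the
surroundings. We claim that
\begin{equation}
\label{nonres}
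1-RS(g)\ \text{ is invertible for almost every }g .
\end{equation}

The operator $L_g=1-RS(g)$ is $2$ plus a compact operator. Near any $g$ we can
choose a finite-rank $F$ that makes $L_g+F$ invertible. Then $L_g$ is
invertible exactly where the analytic function $d(g)=\det[1-(L_g+F)^{-1}F]$ is
nonzero, and
\begin{equation}
\label{det}
\|L_g^{-1}\|\le C/|d(g)| .
\end{equation}
The cube of parameters is connected, so it is enough to find one invertible
$L_g$ anywhere in it.

Suppose there is none, and take any smooth path $g(\epsilon)$. Unit null
vectors $\alpha_\epsilon$ converge along a subsequence to a unit null vector
$\alpha$ at $\epsilon=0$, again because $L_g-2$ is compact. A fixed vector of a
contraction is also fixed by its adjoint, so $R^*\alpha=S\alpha$. It follows
that $\langle S\alpha,(S_\epsilon-S)\alpha_\epsilon\rangle=0$. Dividing by
$\epsilon$, we find
\begin{equation}
\label{hadamard}
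0=\langle S\alpha,\dot S\alpha\rangle
=2i\int_{\rm walls}v_\perp|\partial_nu|^2 .
\end{equation}
The second equality is Hadamard's formula for a deformation that fixes the end
necks and moves the walls with outward velocity $v_\perp$. It is Green's
formula for $u$ and $\dot u$, since $\dot u$ has no incoming amplitude and
equals $-v_\perp\partial_nu$ on the walls. The corners add nothing, because $u$
is smooth there by reflection.

Label five consecutive necks $-2,\dots,2$. Take $a_0=\frac12$ and $a_{\pm1}=a$,
with $a$ close to one. Choose the path with $\dot a_0=1$ along which
$a_{\pm1}$ adjust to keep $x_{\pm2}-x_0$ constant, all other parameters being
fixed. By Eq.~\ref{model}, $\dot a_{\pm1}$ and $\dot x_{\pm1}$ remain bounded
as $a\to1$. Only three sides move. Side $0$ moves outward, with
$v_\perp\ge\dot w_0\ge1$. Sides $\pm1$ have lengths of order
$l=\sqrt{1-a}$, and on them $|v_\perp|\le Cl^{-2}$.

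Next to each short side, the horn is a rectangle of width of order $l$.
Eq.~\ref{ode} holds there for $0<r<1$, with $u_m(0)=0$ and $\lambda_m\ge c/l$.
Every mode thus grows away from the short side at least as fast as
$\sinh(\lambda_m\zeta/2)$. The integral of $|\partial_nu|^2$ over that side is
therefore at most $Ce^{-c/l}\|u\|^2$. Eqs.~\ref{degen} and \ref{hadamard} now
give
\[
\int_{{\rm side}\ 0}|\partial_nu|^2\le Cl^{-2}e^{-c/l}\longrightarrow0
\qquad(a\to1).
\]
By the second step, $S$ converges in norm along a subsequence, and then the
unit vectors $\alpha$ converge along a further one. The limit of $u$ is a
solution on a connected domain. It has nonzero incoming amplitude, yet zero
Cauchy data on side $0$. This contradiction proves Eq.~\ref{nonres}.

Compactness makes this statement quantitative. Call a four-cell segment a
\emph{core}. Let $R$ range over the closure of the set of direct sums of two
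reflection blocks of segments with $a_j\in J$. Together with $E$ and the end
parameters of the core, these data form a compact set. Near any such data and
any $g_0\in J^3$, choose a real direction $e$ with $d(g_0+ze)\not\equiv0$.

By Rouch\'e's theorem, for all nearby data and nearby $g$, the function
$d(g+ze)$ has a fixed number $\nu$ of zeros $z_i$ in a small disc. The minimum
principle gives $|d(g+ze)|\ge c\prod_i|z-z_i|$ there. So $|d|^{-s}$ has a
uniformly bounded local integral if $s\nu<1$. A finite covering and
Eq.~\ref{det} yield one $s\in(0,1)$ and one constant $C_1$ such that, for all
the data,
\begin{equation}
\label{moment}
\EE_g\big\|(1-RS(g))^{-1}\big\|^s\le C_1 .
\end{equation}

If a core lies between segments $1$ and $2$, and amplitudes $\alpha_\mp$ enter
at the far ends, the amplitude entering the core is
\begin{equation}
\label{core}
(1-RS(g))^{-1}\big(\tm_1\alpha_-,\ \tm_2'\alpha_+\big),\qquad
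R=\rf_1'\oplus\rf_2 .
\end{equation}
The transmission through all three therefore obeys
\begin{equation}
\label{submult}
\EE_g\|\tm\|^s\le C_1\|\tm_1\|^s\|\tm_2\|^s .
\end{equation}

The fourth step shows that nearly opaque segments occur in the ensemble at
every energy, although none of its necks is narrow. We adapt the minimal-rank
argument used by Goldsheid and Margulis for finite matrices \cite{gm}. Fix $E$
and $a_*\in J$. Let $\mathcal S$ be the compact closure of the scattering
matrices of all segments with $a_j\in J$ and both end parameters equal to
$a_*$. We claim that $\mathcal S$ contains an element with $\tm=0$.

We first check that any limit of increasingly long segments has $\tm$ of finite
rank. Suppose that $\|\tm\alpha\|\ge\theta\|\alpha\|$, with $\theta>0$, on some
subspace of amplitudes incident from the left. In the approximating segments,
the corresponding solutions carry a flux of at least $c\theta^2\|\alpha\|^2$.
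Hence $\|u\|_j\ge c\theta\|\alpha\|$ in the middle cell $j$. For long enough
segments, Eqs.~\ref{growth} and \ref{endbound} then give
$\|u\|_{j\pm1}\le C\|u\|_j$. Consequently $\|\nabla u\|_j\le C\|u\|_j$, with
$C$ independent of $\theta$. Rellich's theorem bounds the dimension of the
subspace, independently of $\theta$.

Let $N$ be the smallest rank of $\tm$ on $\mathcal S$, attained at $S_*$, and
suppose that $N\ge1$. By compactness, the $N$th singular value of $\tm$ is at
least some $\theta_*>0$ throughout $\mathcal S$. For the blocks of $S_*$, let
$X$ and $Y$ be isometries of $\mathbb C^N$ onto ${\rm ran}\,\tm$ and
$(\ker\tm')^\perp$. By unitarity, $\rf'$ maps $\ker\tm'$ isometrically onto
$({\rm ran}\,\tm)^\perp$. So $S_*=F_-\star F_+$ factors through an $N$-channel
link, with unitary factors
\[
F_-=\begin{pmatrix}\rf&\tm'Y\\X^*\tm&X^*\rf'Y\end{pmatrix},\qquad
F_+=\begin{pmatrix}0&Y^*\\X&\rf'(1-YY^*)\end{pmatrix}.
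\]
Since $\tm'Y$ is injective, $\|X^*\rf'Y\|<1$.

Consider ten-cell segments with end parameters $a_*$ and interior parameters
$g\in(0,1)^9$. Let $\mathcal G$ be the open set where $1-RS(g)$ is invertible,
for $R=\rf'(1-YY^*)\oplus\rf$. It has full measure by Eq.~\ref{nonres}. On
$\mathcal G$ we have the unitary $2N\times2N$ matrix
\[
\sigma(g)=F_+\star S(g)\star F_- .
\]

The equations that match amplitudes between elements of $\mathcal S$ have the
form invertible plus compact, since each $S$ is $-i$ plus compact. If they have
no nonzero solution with zero input, the composition is therefore continuous in
its factors, and so belongs to $\mathcal S$. This applies to
$S_*\star S(g)\star S_*$ for $g\in\mathcal G\cap J^9$. There, zero input
forces zero output by flux conservation. The amplitudes on both $N$-channel
links then vanish, and so do the rest because $g\in\mathcal G$.

By the minimality of $N$, the transmission blocks of $\sigma(g)$ are thus
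invertible. So $\sigma(g)$ has a transfer matrix
\[
M(g)=\begin{pmatrix}
\tm_\sigma-\rf'_\sigma\tm_\sigma'^{-1}\rf_\sigma&\ \rf'_\sigma\tm_\sigma'^{-1}\\
-\tm_\sigma'^{-1}\rf_\sigma&\ \tm_\sigma'^{-1}\end{pmatrix},\qquad
|\det M|=1,\qquad
\|\tm_\sigma^{-1}\|\le\|M\|\le5\|\tm_\sigma^{-1}\| .
\]
Longer chains $S_*\star S(g_1)\star S_*\star\cdots\star S(g_n)\star S_*$, with
all $g_i\in\mathcal G\cap J^9$, also belong to $\mathcal S$, since the transfer
matrices carry zero amplitude from the first link to all the others. Such a
chain equals $F_-\star\sigma\star F_+$, where $\sigma$ has transfer matrix
$M(g_n)\cdots M(g_1)$. Its transmission is
$X\tm_\sigma(1-X^*\rf'Y\rf_\sigma)^{-1}X^*\tm$. The smallest singular value of
$\tm_\sigma$ is therefore at least $\theta_*(1-\|X^*\rf'Y\|)$, whatever $n$ is.

The $M(g)$ thus generate a bounded semigroup with $|\det M|=1$. Its closure is
a compact group, which preserves a positive definite form $Q$:
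\begin{equation}
\label{form}
M(g)^*QM(g)=Q .
\end{equation}
This holds on a set of positive measure, and the entries of $M$ are locally
quotients of real analytic functions. It therefore holds on a dense subset of
the whole cube $(0,1)^9$. By continuity, $\|\tm_{\sigma(g)}\|\ge c$ on all of
$\mathcal G$.

But we can build the ten cells from a core, the two-cell segment $(a_*,a,a_*)$,
and a second core, and let $a\to0$. For the middle segment alone, average the
flux over cross sections within unit distance of the pinched neck, of width
$w$. Poincar\'e's inequality and Eq.~\ref{degen} give
$\|\tm\alpha\|^2\le Cw\|\nabla u\|^2\le Cw\|\alpha\|^2$. Along a subsequence,
the scattering matrix of the middle segment thus converges to a pure reflector.

In this limit the matching equations split into a left and a right system. By
Eq.~\ref{nonres}, we can choose the two cores to make both systems invertible.
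Then $g\in\mathcal G$ for small $a$ in the subsequence, and
$\tm_{\sigma(g)}\to0$. This contradiction shows that $N=0$.

The fifth step turns these opaque segments into exponential decay, in the
manner of the fractional moment method \cite{am}. Let $e_L=\EE\|\tm\|^s$ for a
segment of $L$ cells. Given $\epsilon>0$, the fourth step provides a length at
which the event $\|\tm\|<\epsilon$ has a probability $p_\epsilon>0$. Inside a
long segment, mark $n$ separate stretches of that length, each flanked by two
cores. Let $I_i$ be the indicator of the event on stretch $i$. Two applications
of Eq.~\ref{submult} give, for the long segment,
\[
\EE\Big[\|\tm\|^s\,\frac1{np_\epsilon}\sum_{i=1}^nI_i\Big]\le C_1^2\epsilon^s .
\]
The $I_i$ are independent and $\|\tm\|\le1$, so the law of large numbers gives
$\limsup_Le_L\le C_1^2\epsilon^s$. Hence $e_L\to0$.

Choose $L_0$ with $C_1e_{L_0}<\frac12$. This inequality persists at nearby
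energies, and Eq.~\ref{submult} gives $e_{L+L_0+4}\le e_L/2$ there. Covering
$[0,E_0]$ by finitely many such neighborhoods, we get $e_L\le Ce^{-cL}$
uniformly in $E$.

Let $\Theta_L(n,E)$ be the smallest constant for which
$\|u\|_n\le\Theta_L(n,E)\,\|u\|_{[n-L,n+L]}$ holds for every solution on the
cells $n-L,\dots,n+L$. Put cell $n$ in a core. The amplitudes at the necks
$n-L+1$ and $n+L$ are at most $C\|u\|_{[n-L,n+L]}$, by local estimates.
Eqs.~\ref{degen}, \ref{moment} and \ref{core} then give
\begin{equation}
\label{theta}
\EE\,\Theta_L(n,E)^s\le Ce^{-cL}\qquad(0\le E\le E_0).
\end{equation}

The sixth step passes from one energy to all energies at once. Its first half
follows an idea of Elgart, Tautenhahn and Veseli\'c \cite{etv}. For large
$|n|$, put $L=\lfloor|n|/3\rfloor$ and $\delta=e^{-c_1L}$, with $c_1$ small.
Let $G(E)$ be the resolvent of the Dirichlet Laplacian on the cells
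$-L,\dots,L$. Let $\mathcal B$ be the part of $[0,E_0]$ within $2\delta$ of its
spectrum. By Eq.~\ref{theta} and Markov's inequality, the set
$\{E\le E_0:\Theta_{L-1}(0,E)>\delta^3\}$ has measure less than $\delta^3$,
except with probability $Ce^{-cL}$.

Outside that exceptional event, each $E\in[0,E_0]\setminus\mathcal B$ lies
within $\delta^3$ of some $E'$ with $\Theta_{L-1}(0,E')\le\delta^3$. Both
resolvents have norm at most $1/\delta$, so $\|G(E)-G(E')\|\le\delta$. For $q$
supported in the cells $\pm L$, we have $\|G(E')q\|_0\le\delta^2\|q\|$, and
hence $\|G(E)q\|_0\le2\delta\|q\|$. A solution cut off inside the cells $\pm L$
has the form $G(E)q$. Thus
\begin{equation}
\label{near}
\|u\|_0\le C\delta\,\|u\|_{[-L,L]}\qquad(E\notin\mathcal B).
\end{equation}

To treat $\mathcal B$, recall that a Dirichlet heat kernel is bounded by that
of the hyperbolic plane. The normalized eigenfunctions of any Dirichlet segment
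therefore obey
\begin{equation}
\label{trace}
\sum_{E_\nu\le E_0+1}\|u_\nu\|_j^2\le C
\end{equation}
in each cell. In particular, $\mathcal B$ lies within $4\delta$ of at most $CL$
points $E_i\in[0,E_0]$, which depend only on $a_{-L},\dots,a_{L+1}$. Put
$L'=\lfloor c_2L\rfloor$, with $c_2<1$. The cells $n-L',\dots,n+L'$ are
independent of these points. Eq.~\ref{theta} then gives
$\Theta_{L'}(n,E_i)\le e^{-cL'}$ for all $i$, except with probability
$CLe^{-cL'}$.

Let $u$ be a solution on these cells, with $|E-E_i|\le4\delta$. By the first
step, there is a $\tilde u$ with $(-\Delta-E_i)\tilde u=(E-E_i)u$ on them and
$\|\tilde u\|\le C\delta e^{CL'}\|u\|$, both norms being taken on these cells.
The difference $u-\tilde u$ is a solution at energy $E_i$. For small enough
$c_2$, we conclude that
\begin{equation}
\label{far}
\|u\|_n\le Ce^{-cL}\|u\|_{[n-L',n+L']}\qquad(E\in\mathcal B).
\end{equation}

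Now let $H'$ be the Dirichlet Laplacian on any segment containing both groups
of cells. Let $f$ vanish outside $[0,E_0)$, with $|f|\le1$. Split the
eigenfunctions of $H'$ with $E_\nu\le E_0$ according to whether
$E_\nu\in\mathcal B$. Eqs.~\ref{near}--\ref{far} give
\[
\|1_nf(H')1_0\|\le
\Big(\sum_{E_\nu\in\mathcal B}\|u_\nu\|_n^2\Big)^{1/2}+
\Big(\sum_{E_\nu\notin\mathcal B}\|u_\nu\|_0^2\Big)^{1/2}
\le C\sqrt L\,e^{-cL}.
\]
Neither this bound nor the exceptional events depend on $f$ or on the size of
the segment. As the segment exhausts $\Omega$, strong resolvent convergence
carries the bound to $H$ for continuous $f$. Bounded pointwise limits extend it
to Borel $f$. On the exceptional events the norm is at most one. Therefore
\begin{equation}
\label{quantum}
\EE\,\sup_f\|1_nf(H)1_0\|\le Ce^{-c|n|}.
\end{equation}
This holds for every $E_0$ and, by stationarity, for every starting cell. By
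the RAGE theorem, $H$ almost surely has a complete set of eigenfunctions.

We can now return to the path sum. Each eigenfunction of $H$ is an
eigenfunction of $A_t$, with the eigenvalue of Eq.~\ref{mult}. By
Eq.~\ref{asym}, $|h_t|\le C$ on the window for all $t\ge1/\hbar$. So
Eq.~\ref{main} is Eq.~\ref{quantum} applied to $h_tf$, with
$E_0>\frac14+k_2^2$. Eq.~\ref{quantum} also shows that
$\sum_ne^{c|n|/2}\sup_f\|1_nf(H)1_j\|$ is almost surely finite for every $j$.
Since $|x|\le C(|n|+1)$ on $P_n$, all moments of $|A_t\psi|^2$ are bounded in
time. Moreover $|h_t|\ge\frac12$ for $t\ge t_0$, so the normalization is
harmless. This proves Eq.~\ref{spread}.

To compare the saturation widths, write $\psi=\sum_k\psi_k$ as a sum over
distinct eigenspaces. By the bound just used, the remainder in Eq.~\ref{asym}
changes $\|xA_t\psi\|$ by $O(1/t)$. Time averaging removes the cross terms
between eigenspaces; the bounded higher moments justify this for the unbounded
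weight $x^2$. We find
\[
\overline{\langle x^2\rangle}_{\rm sc}=
\frac{\sum_k\coth(\pi k)\,\|x\psi_k\|^2}{\sum_k\coth(\pi k)\,\|\psi_k\|^2},
\qquad
\overline{\langle x^2\rangle}_{\rm qm}=
\frac{\sum_k\|x\psi_k\|^2}{\sum_k\|\psi_k\|^2},
\]
and Eq.~\ref{ratio} follows. For speeds at least $v_1$, the ratio is
$1+O(e^{-2\pi v_1/\hbar})$. In the kicked map of Ref.~\cite{kaplan}, the ratio
of semiclassical to quantum localization lengths fell from $1.66$ to $1.35$
when $\hbar$ was halved, and convergence was suggested. In the present system,
which has no diffraction, the widths do converge, and exponentially fast.

The result has two limitations. It uses constant curvature and independent
disorder, so it does not settle the infinite-time behavior of the path sum for
the deterministic map of Ref.~\cite{kaplan}. The constants in Eq.~\ref{main}
also come from compactness, so we obtain no estimate of how the localization
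length grows as $\hbar\to0$.

The question of principle, however, is settled. There is a chaotic Hamiltonian
system, independent of $\hbar$, in which adding the probabilities of the
classical paths gives diffusion forever, while adding their van Vleck
amplitudes gives exponential localization forever, however small $\hbar$ may
be.

\end{document}
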